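\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\md}{md}

\begin{document}

\title{Smoothing and pinching for sectional curvature bounded in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed $n$-manifold with $(n-2)$-Ricci curvature bounded below, whose sectional curvature lies in $[H,K]$ up to an error of small mean on unit balls, carries a nearby metric with sectional curvature in $[H-\eta,K+\eta]$ everywhere. No lower volume bound is assumed. In particular, the asphericity theorem of Fukaya-Yamaguchi holds when only the mean of the positive part of the curvature is small.
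\end{abstract}

\maketitle

\section{Introduction}

We study Riemannian manifolds whose sectional curvature satisfies given bounds only in the mean. Let $M$ be an $n$-manifold, $n\geq 3$. For constants $H\leq K$, put
$$\rho_{H,K}(x)=\max_{\sigma\subset T_xM}\operatorname{dist}\big(\sec(\sigma),[H,K]\big),\qquad \bar k(H,K)=\sup_{x\in M}\fint_{B_1(x)}\rho_{H,K}\,dv,$$
where $\sigma$ runs over the $2$-planes. Thus $\bar k(H,K)$ vanishes exactly when $H\leq\sec\leq K$. We write $\sec_{\max}(x)$ for the largest sectional curvature at $x$. The condition $\Ric_{n-2}\geq-(n-2)$ means that
$$\sum_{j=1}^{n-2}\sec(v,e_j)\geq-(n-2)\quad\text{for all orthonormal } v,e_1,\dots,e_{n-2}.$$
It follows from $\sec\geq-1$, and it is the last of the intermediate Ricci conditions before $\Ric\geq-(n-1)$.

Pointwise two-sided bounds on the sectional curvature restrict the topology strongly, even when the volume collapses. Examples are Gromov's almost flat manifold theorem \cite{Gr}, the F-structures of Cheeger-Gromov \cite{CG}, and the theorem of Fukaya-Yamaguchi \cite{FY} that a closed manifold with $-1\leq\sec\leq\epsilon(n,D)$ and $\diam\leq D$ is aspherical. A basic problem about integral curvature is to decide in how weak a norm such bounds may be violated before these conclusions are lost.

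Gao \cite{Ga} proved $L^{n/2}$ pinching theorems under a lower bound on the injectivity radius. Allowing collapse, Dai-Petersen-Wei \cite{DPW} treated $L^p$ errors with $p>\frac n2$, and Chen-Wei-Ye \cite{CWY} reached $p=\frac n2$ in the almost flat theorem. For $p=1$, Chan-Lee \cite{CL1} smoothed collapsed metrics with almost nonnegative $1$-isotropic curvature, provided that $\int_0^r s\fint_{B_s(x)}|\Rm|\,ds$ is small at every point; see \cite{CL2,DLSST} for related gap theorems. In these smoothing results the hypothesis controls $s^2\fint_{B_s(x)}|\Rm|$ on all small balls. An $L^1$ bound on unit balls does not by itself give this control. Moreover, the Ricci flow of such a metric is at best expected to satisfy $|\Rm|\leq\alpha/t$. This bound is not integrable in time, so the usual maximum principle does not recover the constants $H$ and $K$.

In this paper we solve the problem at the exponent $p=1$, for arbitrary $H$ and $K$.

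\begin{Thm}[Smoothing]\label{main}
Given $n\geq3$, $H\leq K$ and $\eta>0$, there is $\epsilon=\epsilon(n,H,K,\eta)>0$ such that if a closed $n$-manifold $(M,g)$ satisfies
$$\Ric_{n-2}\geq-(n-2),\qquad \bar k(H,K)\leq\epsilon,$$
then $M$ carries a smooth metric $g'$ with

{\rm (1.1.1)} $H-\eta\leq\sec_{g'}\leq K+\eta$;

{\rm (1.1.2)} $|d_{g'}-d_g|\leq\eta(1+d_g)$ and $dv_{g'}\leq(1+\eta)\,dv_g$.
\end{Thm}

It is enough to assume the upper bound in the mean. Indeed, every sectional curvature at $x$ is at least $-(n-2)-(n-3)\sec_{\max}(x)$. So for $K\geq-1$,
\begin{equation}\label{upper}
\rho_{H,K}\leq n\,(\sec_{\max}-K)_+,\qquad\text{where } H=-(n-2)-(n-3)K.
\end{equation}
The case $K=0$ gives a theorem of Cartan-Hadamard type.

\begin{Cor}[Asphericity]\label{asph}
Given $n\geq3$ and $D>0$, there is $\epsilon(n,D)>0$ such that if a closed $n$-manifold $M$ satisfies
$$\Ric_{n-2}\geq-(n-2),\qquad \diam(M)\leq D,\qquad \fint_M(\sec_{\max})_+\,dv\leq\epsilon(n,D),$$
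then the universal cover of $M$ is diffeomorphic to $\mathbb R^n$.
\end{Cor}

\begin{Rem}
Corollary \ref{asph}, and hence Theorem \ref{main}, is optimal in two respects.

(1.3.1) For $n\geq4$, a lower Ricci bound does not suffice. The Kummer construction \cite{LS} gives Ricci flat metrics on the K3 surface which converge to a flat $T^4/\pm1$, smoothly away from the sixteen singular points. By Chern-Gauss-Bonnet $\int|\Rm|^2$ stays bounded, so $\int|\Rm|\to0$. But $K3\times T^{n-4}$ is not aspherical.

(1.3.2) The exponent $1$ cannot be replaced by any $p<1$, even if $\sec\geq0$. Rounding the four vertices of a flat $T^2/\pm1$ at scale $s$ gives metrics on $S^2\times T^{n-2}$ with $\sec\geq0$, bounded diameter and $\fint|\Rm|^p\leq Cs^{2-2p}$.
\end{Rem}

Other theorems on bounded curvature extend in the same way.

\begin{Cor}\label{apps}
Let $M$ be a closed $n$-manifold with $\Ric_{n-2}\geq-(n-2)$, $n\geq 3$. For $K\geq-1$ put $\bar k(K)=\sup_x\fint_{B_1(x)}(\sec_{\max}-K)_+$.

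{\rm (1.4.1)} If $K<0$ and $\bar k(K)\leq\epsilon(n,K)$, then $M$ carries a metric of negative sectional curvature.

{\rm (1.4.2)} If $\bar k(K)\leq\epsilon(n,K)$ and all unit balls have volume at most $\epsilon(n,K)$, then $M$ carries an F-structure of positive rank.

{\rm (1.4.3)} The simply connected $M$ with finite $\pi_2$, $\diam\leq D$ and $\bar k(K)\leq\epsilon(n,K)$ have finitely many diffeomorphism types.

{\rm (1.4.4)} If $M$ is simply connected and $\bar k(1,4)\leq\epsilon(n)$, then $M$ is diffeomorphic to a compact rank one symmetric space.
\end{Cor}

Section 2 collects the known results that we use. In Section 3 we lift small balls of $M$ to non-collapsed balls, by averaging over geodesic segments of index at most one. We then show that limits of these lifts, as $\bar k(H,K)\to0$, have curvature between $H$ and $K$ in the sense of Alexandrov. In Section 4 we transfer these bounds to the Ricci flow of $M$ and prove the results above.

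\section{Preliminaries}

We write $|\Rm|(x)$ for the maximum of $|\sec|$ at $x$, $g_E$ for the Euclidean metric, and $\omega_n$ for the volume of the Euclidean unit ball. The symbol $\Psi(\delta|n)$ denotes a quantity that tends to $0$ with $\delta$ when $n$ is fixed. Let $\sn_H$ solve $\sn_H''+H\sn_H=0$, $\sn_H(0)=0$, $\sn_H'(0)=1$, and put $\ct_H=\sn_H'/\sn_H$ and $\md_H(t)=\int_0^t\sn_H$.

\begin{Def}
Let $0<r\leq\delta$. A \emph{$(\delta,r)$-lift} at $p\in M$ is a Riemannian $n$-manifold $N=B_r(o)$ with a local isometry $\pi:N\to M$, $\pi(o)=p$, such that $\bar B_s(o)$ is compact for all $s<r$ and $\vol(N)\geq(1-\delta)\omega_nr^n$.
\end{Def}

We do not require $\pi$ to be a covering map. Lifts are incomplete, but the next two theorems have local proofs, and we apply them only to balls well inside $N$.

\begin{Thm}[\cite{CC1} Segment inequality]\label{seg}
Suppose that $\Ric\geq-(n-1)$, $s\leq1$, and $\bar B_{3s}(o)$ is compact. Let $\gamma_{yz}$ be the minimal geodesic from $y$ to $z$, which is unique for almost every pair. Then for $u\geq0$,
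$$\int_{B_s(o)\times B_s(o)}\Big(\int_{\gamma_{yz}}u\Big)dy\,dz\leq C(n)\,s\vol(B_s(o))\int_{B_{2s}(o)}u.$$
\end{Thm}

\begin{Thm}[\cite{Co,CC2} Almost maximal volume]\label{reif}
Consider $(\delta,r)$-lifts of $n$-manifolds with $\Ric\geq-(n-1)$, where $\delta\leq\delta(n)$.

{\rm (2.3.1)} For $y\in B_{r/10}(o)$ and $s\leq r/10$, the ball $B_s(y)$ has volume at least $(1-\Psi(\delta|n))\omega_ns^n$, and it is $\Psi(\delta|n)s$-close to the Euclidean $s$-ball in the Gromov-Hausdorff distance.

{\rm (2.3.2)} For a sequence of such lifts with $r$ fixed, a subsequence of the open balls $B_{r/10}(o_i)$ converges to a topological $n$-manifold, and the volume measures converge to its Hausdorff measure $\mathcal H^n$.
\end{Thm}

Geodesics are locally extendable in a topological manifold with an upper curvature bound \cite[II.5.12]{BH}. So Nikolaev's approximation theorem takes the following form.

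\begin{Thm}[\cite{Ni,BN} Approximation]\label{nik}
Let $X$ be a length space which is a topological $n$-manifold, and which locally has curvature $\geq H$ and $\leq K$ in the sense of Alexandrov. Then each relatively compact open subset of $X$ carries smooth Riemannian metrics $g_j$, locally $(1+\frac1j)$-bi-Lipschitz to the metric of $X$, with $H-\frac1j\leq\sec_{g_j}\leq K+\frac1j$.
\end{Thm}

\begin{Cor}\label{chart}
Assume in addition that $\bar B_{10s}(o)$ is compact and $\mathcal H^n(B_s(o))\geq\frac12\omega_ns^n$. Then there is a chart centered at $o$ in which the metric is given by a tensor $g_X\in C^{1,3/4}\cap W^{2,5n}$, with $g_X(0)=g_E$ and $H\leq\sec_{g_X}\leq K$ almost everywhere. The size of the chart and the $C^{1,3/4}$ norm of $g_X$ are controlled by $n,H,K,s$.
\end{Cor}

\begin{proof}
By \cite{CGT}, the injectivity radius of $g_j$ near $o$ is bounded below. By \cite{JK} and elliptic regularity, $g_j$ has harmonic coordinates of definite size in which it is bounded in $W^{2,5n}$. A subsequence converges in $C^{1,3/4}$ and weakly in $W^{2,5n}$. The curvature tensors then converge weakly, which preserves the bounds.
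\end{proof}

For a Ricci flow $g(t)$ we write $d_t$ and $B_t(y,s)$ for the distance and the balls of $g(t)$. Besides Shi's derivative estimates and Hamilton's compactness theorem \cite{Ha}, we need the following.

\begin{Lem}[{\cite[Lemma 8.3]{Pe}, \cite[Corollary 3.3]{ST}} Distance estimates]\label{dist}
Let $g(t)$ be a Ricci flow, possibly incomplete, with $|\Rm|\leq1/t$.

{\rm (2.6.1)} On a relatively compact ball $B_t(y,s)$, and outside $B_t(y,\sqrt t)$, we have $(\partial_t-\Delta)d_t(y,\cdot)\geq-C(n)/\sqrt t$ in the barrier sense.

{\rm (2.6.2)} If the flow is smooth at $t=0$ and $B_0(y,s)$ is relatively compact, then $B_t(y,s-C(n)\sqrt t)\subset B_0(y,s)$.
\end{Lem}

\section{Geodesics of index one and curvature of the limit lifts}

In this section $M$ is complete and $\Ric_{n-2}\geq-(n-2)$. In particular $\Ric\geq-(n-1)$. We first count geodesics by integrating the Jacobian of the exponential map, as Berger-Bott \cite{BB} did. We then build lifts from short homotopy classes, a notion due to Gromov \cite{Gr,BK}. His construction uses the absence of short conjugate points, and here the count takes the place of that assumption.

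\subsection{Counting geodesics}

Let $\gamma$ be a unit speed geodesic. In a parallel frame of $\gamma'^\perp$, let $\mathcal R=R(\cdot,\gamma')\gamma'$ and let $J$ solve
$$J''+\mathcal RJ=0,\qquad J(0)=0,\qquad J'(0)=\mathrm{Id}.$$
Put $\mathcal A=|\det J|$ and $U=J'J^{-1}$, so that $U$ is symmetric and $U'+U^2+\mathcal R=0$. If $\kappa=t\int_0^t|\mathcal R|$, then Gronwall's inequality gives
\begin{equation}\label{gron}
|J(s)-s\,\mathrm{Id}|\leq s\,\kappa e^{\kappa}\qquad(0\leq s\leq t).
\end{equation}
The point of the next lemma is that after one conjugate point the Jacobian is still bounded \emph{linearly} in $\int|\mathcal R|$.

\begin{Lem}\label{jac}
Let $\gamma:[0,T]\to M$ have index one, $T\leq1$, and put $I=\int_0^T|\mathcal R|$. Then $TI\geq4$ and $\mathcal A(T)\leq C(n)T^nI$.
\end{Lem}

\begin{proof}
There is exactly one conjugate time $c\in(0,T)$, and it is simple. Let $Y=J\xi_0$, $|\xi_0|=1$, be the Jacobi field with $Y(c)=0$. On $[0,c]$,
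$$\int|Y'|^2=\int\langle\mathcal RY,Y\rangle\leq I\max|Y|^2\leq\frac{cI}4\int|Y'|^2.$$
Hence $\tau:=1/I\leq c/4$.

\emph{Crossing the conjugate point.} Put $t_0=c-\tau$ and $t_1=\min\{c+\tau,T\}$. Comparing a Jacobi field on $[0,t_0]$ with the linear field having the same end values gives $U(t_0)\leq1/t_0+I\leq2/\tau$. The index form of $[0,c]$ is nonnegative. Applying it to a Jacobi field on $[0,t_0]$, continued linearly to $0$ on $[t_0,c]$, gives $U(t_0)\geq-1/\tau-I=-2/\tau$. So $B(t)=J(t)J(t_0)^{-1}$ satisfies
$$|B(t)|\leq5+2\tau\int_{t_0}^t|\mathcal R||B|\qquad\text{on }[t_0,t_1],$$
and $|B|\leq5e^2$ there. By Bishop's inequality on $[0,t_0]$,
\begin{equation}\label{cross}
\mathcal A(t_1)\leq C\mathcal A(t_0)\leq Cc^{n-1}.
\end{equation}
Since $cI\geq4$, this proves the lemma if $t_1=T$.

\emph{After the conjugate point.} We use the trace of Wilking's transverse Jacobi equation \cite{Wi}. Both $\det J$ and $Y$ vanish to first order at $c$, and nowhere else in $(0,T)$. So $f=\mathcal A/|Y|$ is smooth and positive on $(0,T)$, and $f\sim t^{n-2}$ at $0$. Put $e=Y/|Y|$, and let $\bar U$ be the restriction of the form $U$ to $e^\perp$. Then $f'/f=\tr\bar U$, and the Riccati equation gives, for $t\neq c$,
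$$(\tr\bar U)'=-|\bar U|^2-3|e'|^2-\tr(\mathcal R|_{e^\perp})\leq-\frac{(\tr\bar U)^2}{n-2}+(n-2).$$
Therefore $b:=(n-2)\coth t-\tr\bar U\geq0$ on $(0,T)$.

On $(c,T)$ put $q=\tr U-(n-2)\coth t$. Then $\langle Ue,e\rangle=q+b$, and
$$\tr U^2\geq(q+b)^2+\frac{((n-2)\coth t-b)^2}{n-2}\geq q^2+(n-2)\coth^2t+2b(q-\coth t).$$
As $\tr\mathcal R\geq-(n-1)$, it follows that $q'\leq1-q^2$ wherever $q\geq\coth t$. This forces $q(t)\leq\coth(t-c)$. Otherwise $q(t_2)=\coth(t_2-c')$ for some $c<c'<t_2$, and comparison backwards from $t_2$ makes $q$ blow up at a time $\geq c'$. Thus
$$\frac{\mathcal A(t)}{\sinh(t-c)\,\sinh^{n-2}t}$$
is nonincreasing on $(c,T]$. With \eqref{cross} we get $\mathcal A(T)\leq Cc^{n-1}\frac T\tau\left(\frac Tc\right)^{n-2}\leq CT^nI$.
\end{proof}

Let $N_j^L(x,y)$ be the number of geodesics from $x$ to $y$ of index $j$ and length less than $L$. For $u\geq0$ put
$$\mathcal I_Lu(x)=\int_{S_xM}\int_0^Lu(\exp_xtv)\,dt\,dv.$$
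The geodesic flow preserves the Liouville measure, so
\begin{equation}\label{liou}
\int_{B_s(p)}\mathcal I_Lu\leq C(n)L\int_{B_{s+L}(p)}u.
\end{equation}

\begin{Cor}\label{count}
For $x\in M$ and $0<s\leq L\leq1$,
\begin{align}
\int_MN_0^s(x,y)\,dy&\geq\omega_ns^n-C(n)L^{n+1}\,\mathcal I_L|\Rm|(x),\label{n0}\\
\int_MN_1^L(x,y)\,dy&\leq C(n)L^{n+1}\,\mathcal I_L\big(|\Rm|-L^{-2}\big)_+(x).\label{n1}
\end{align}
\end{Cor}

\begin{proof}
By the area formula, $\int_MN_j^L\,dy$ is the integral of $\mathcal A(t,v)\,dt\,dv$ over the geodesics of index $j$ with $t<L$. If $\kappa\leq c(n)$ in \eqref{gron}, then the index is zero and $\mathcal A\geq t^{n-1}(1-C\kappa)$. Enlarging $C$ makes the right side negative for $\kappa>c(n)$, and \eqref{n0} follows. For a geodesic of index one,
$$\frac4L\leq I\leq\frac1L+\int_0^L(|\Rm|-L^{-2})_+,$$
so $I\leq\frac43\int_0^L(|\Rm|-L^{-2})_+$. Now \eqref{n1} follows from Lemma \ref{jac}.
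\end{proof}

\subsection{Almost Euclidean lifts}

For paths with the same endpoints, write $\gamma\sim_L\gamma'$ if they are homotopic, with fixed endpoints, through paths whose lengths are bounded by a constant less than $L$. Concatenation with a path $\sigma$ turns $\sim_L$ into $\sim_{L+|\sigma|}$. A backtrack $\sigma\bar\sigma$ can be removed without increasing length. Every class contains a shortest path, which is a geodesic without interior conjugate points.

For almost every $y$, the points $x$ and $y$ are not conjugate. By Morse theory for broken geodesics \cite[\S16]{Mi}, the $\sim_L$-classes from $x$ to $y$ are then the components of a finite graph. Its vertices and edges are the geodesics of length less than $L$ of index zero and one, respectively. A connected graph with $k$ vertices has at least $k-1$ edges, so
\begin{equation}\label{morse}
\#\{\text{vertices that are not shortest in their $\sim_L$-class}\}\leq N_1^L(x,y).
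\end{equation}
For $s\leq L$, let $V_x(s,L)$ be the integral over $y$ of the number of $\sim_L$-classes from $x$ to $y$ that contain a path of length less than $s$. The same graph and Bishop's inequality give
\begin{equation}\label{V}
V_x(s,L)\geq\int_M(N_0^s-N_1^L)(x,y)\,dy,\qquad V_x(L,L)\leq(1+\Psi(L|n))\,\omega_nL^n.
\end{equation}

\begin{Prop}\label{lift}
Given $\delta>0$, there is $\epsilon_0=\epsilon_0(n,\delta)>0$ such that if
$$R\leq\epsilon_0,\qquad R^2\fint_{B_{10R}(p)}|\Rm|\leq\epsilon_0,$$
then there is a $(\delta,r)$-lift $N$ at $p$, with $r=\frac R{20n}$, satisfying the following.

{\rm (3.3.1)} Two paths in $N$ of length less than $r/2$, which start in $B_{r/4}(o)$ and have the same endpoints, project to $\sim_{4R}$-equivalent paths.

{\rm (3.3.2)} For $u\geq0$ on $M$, $\int_{B_{r/4}(o)}u\circ\pi\leq C(n)r^n\fint_{B_{r/4}(p)}u$.
\end{Prop}

\begin{proof}
Put $\theta=\epsilon_0^{1/(n+1)}$. By \eqref{liou} and relative volume comparison, there is $x\in B_{\theta R}(p)$ with $R\,\mathcal I_{9R}|\Rm|(x)\leq C\theta^{-n}\epsilon_0=C\theta$. Let $\sigma$ be a minimal geodesic from $p$ to $x$. If $\gamma,\gamma'$ start at $x$, have length less than $R$, and $\sigma\gamma\sim_{8R}\sigma\gamma'$, then $\gamma\sim_{9R}\gamma'$. So \eqref{V} and Corollary \ref{count} give, for $r\leq s\leq R$,
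\begin{equation}\label{big}
V_p(s,8R)\geq V_x(s-\theta R,9R)\geq(1-\Psi(\epsilon_0|n))\,\omega_ns^n.
\end{equation}

We claim that for paths $\beta,\beta'$ from $p$ of length less than $r$,
\begin{equation}\label{stable}
\beta\sim_{7R}\beta'\quad\Longrightarrow\quad\beta\sim_{3R}\beta'.
\end{equation}
Let $\ell=\beta\bar\beta'$. For every path $\gamma$ from $p$ of length less than $R-2r$, the path $\ell\gamma$ has length less than $R$, and $\ell\gamma\sim_{8R}\gamma$. Suppose that $\ell\gamma\sim_R\gamma$ never holds. Then each class counted by $V_p(R-2r,8R)$ contains two $\sim_R$-classes, so
$$2V_p(R-2r,8R)\leq V_p(R,R).$$
For small $\epsilon_0$ this contradicts \eqref{V} and \eqref{big}, because $(1-\frac1{10n})^n\geq\frac9{10}$. So $\ell\gamma\sim_R\gamma$ for some $\gamma$. Then $\ell\sim_{2R}\ell\gamma\bar\gamma\sim_{2R}\gamma\bar\gamma$, so $\ell$ is $\sim_{2R}$-trivial, and $\beta\sim_{3R}\ell\beta'\sim_{3R}\beta'$. This proves \eqref{stable}.

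Let $N$ be the set of paths from $p$ of length less than $r$, modulo either of the two relations in \eqref{stable}. Let $\pi$ be the endpoint map and $o$ the constant path. If $\beta$ ends at $y$, then continuing $\beta$ by radial segments in a small convex ball about $y$ gives a section of $\pi$ over that ball. By \eqref{stable} these sections are well defined and locally compatible, and two sections over the same ball either coincide or are disjoint. They make $N$ a Hausdorff manifold and $\pi$ a local diffeomorphism. We give $N$ the pull-back metric.

A path $\beta$ from $p$ of length less than $r$ lifts to $t\mapsto[\beta|_{[0,t]}]$. Hence $d(o,[\beta])$ is the least length in $[\beta]$, and $N=B_r(o)$. For $s<r$, the ball $\bar B_s(o)$ is the image of a closed ball in $T_pM$ under the lifted exponential map, so it is compact. Finally $\vol(N)=V_p(r,7R)\geq V_p(r,8R)$. By \eqref{big}, $N$ is a $(\delta,r)$-lift.

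For (3.3.1), precede both paths by a minimal geodesic from $o$. The projections of the resulting paths are $\sim_{3R}$-equivalent, and we cancel the common initial piece.

For (3.3.2), suppose that $y$ has $k$ preimages in $B_{r/4}(o)$. Lifting minimal geodesics from $y$ shows that each point of $B_{r/2}(y)\supset B_{r/4}(p)$ has at least $k$ preimages in $N$. So $k\vol(B_{r/4}(p))\leq\vol(N)\leq Cr^n$.
\end{proof}

\subsection{Curvature of the limit lifts}\label{sslim}

Fix $H\leq K$ and $\delta\leq\delta(n)$, and put $\Lambda=\max\{1,|H|,|K|\}$. We may take $\epsilon_0=\epsilon_0(n,\delta)$ smaller than any given dimensional constant. Fix $R\leq\epsilon_0$ with $100\Lambda R^2\leq\epsilon_0$. Since $|\Rm|\leq\Lambda+\rho_{H,K}$, Proposition \ref{lift} applies at every point once $\bar k(H,K)$ is small. In this subsection $C$ may depend on $n,H,K,R$.

\begin{Thm}\label{limit}
Let $M_i$ satisfy $\Ric_{n-2}\geq-(n-2)$ and $\bar k_{M_i}(H,K)\to0$. Let $(N_i,o_i)$ be the lifts of Proposition \ref{lift} at arbitrary points of $M_i$, and let $(X,o)$ be a limit of $B_{r/10}(o_i)$. Then $B_{r/100}(o)\subset X$ has curvature $\geq H$ and $\leq K$ in the sense of Alexandrov.
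\end{Thm}

As in Colding's integral version of Toponogov's theorem \cite{Co}, we integrate a Hessian estimate along most segments. For the upper bound we must also show that the cut locus carries almost no Hessian.

We omit the index $i$ and write $\rho=\rho_{H,K}$. For $x\in B_{r/30}(o)\subset N$ and $v\in S_xN$, let $E(v)$ be the integral of $\rho$ along the geodesic of $M$ of length $4R$ with initial vector $d\pi(v)$. Put $E(x)=\int_{S_xN}E(v)\,dv$. By (3.3.2) and \eqref{liou},
\begin{equation}\label{Esmall}
\int_{B_{r/30}(o)}E(x)\,dx\leq C\,\bar k(H,K).
\end{equation}

\begin{Lem}\label{hess}
Put $f=\md_H(d(x,\cdot))$ and $F=\md_K(d(x,\cdot))$. There is a measure $\mu_x\geq0$ on $B_{r/4}(x)$, of mass at most $CE(x)$, such that in the sense of distributions
$$\Hess f+(Hf-1)g\leq\mu_x\,g,\qquad \Hess F+(KF-1)g\geq-\mu_x\,g.$$
\end{Lem}

\begin{proof}
Let $c(v)$ be the minimum of $r/4$ and the cut time of $v$ in $N$. The set $\{E(v)>r\}$ has measure at most $E(x)/r$. If $E(v)\leq r$, then $\kappa\leq2\Lambda r^2$ in \eqref{gron} for all $t\leq r$. So along such a direction there are no conjugate points up to time $r$, and $\mathcal A(t)\geq t^{n-1}/2$ and $|J(s)J(t)^{-1}|\leq2$ for $s\leq t\leq r$.

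\emph{The singular part.} Suppose that $E(v)\leq r$ and $c(v)<r/4$. For $r/4<t<r/2$, the geodesic of length $t$ in the direction $v$ has index zero and is not minimal in $N$. By (3.3.1), its projection is not shortest in its $\sim_{4R}$-class. Also $(|\Rm|-(4R)^{-2})_+\leq\rho$. So the area formula, \eqref{morse} and \eqref{n1} give
$$\int_{\{E(v)\leq r,\ c(v)<r/4\}}\int_{r/4}^{r/2}\mathcal A\,dt\,dv\leq\int_MN_1^{4R}(\pi(x),y)\,dy\leq CE(x).$$
Hence the whole set $\{c(v)<r/4\}$ has measure at most $CE(x)$.

Away from $x$ the function $d(x,\cdot)$ is locally semiconcave. So its Hessian is a measure, whose singular part is nonpositive and is therefore controlled by its trace. Integration by parts in polar coordinates shows that this trace has mass
$$\int_{\{c(v)<r/4\}}\mathcal A(c(v),v)\,dv\leq CE(x)$$
in $B_{r/4}(x)$.

\emph{The absolutely continuous part.} For $t<c(v)$, the Hessian of $d(x,\cdot)$ on $\gamma'^\perp$ is $U(t)$. For a unit vector $\xi$, the number $\langle U(t)\xi,\xi\rangle$ is the minimum of the index form among fields with $Z(0)=0$ and $Z(t)=\xi$. The test field $\sn_H(s)\xi/\sn_H(t)$ gives, in every direction,
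\begin{equation}\label{Uup}
U(t)\leq\ct_H(t)+E(v).
\end{equation}
If $E(v)\leq r$, then the minimizer has $|Z|\leq2$, so
$$\langle U(t)\xi,\xi\rangle\geq\int_0^t\big(|Z'|^2-K|Z|^2\big)-4E(v)\geq\ct_K(t)-4E(v).$$
If $E(v)>r$, then \eqref{Uup} gives $|U|\leq|\tr U|+C(t^{-1}+E(v))$. Moreover $\int_0^{c(v)}|\tr U|\mathcal A\,dt\leq2\int_0^{c(v)}(\mathcal A')_+\,dt\leq C$ by Laplacian comparison. So
$$\int_0^{c(v)}\big(|U|+\ct_K(t)\big)\mathcal A\,dt\leq C(1+E(v))\leq CE(v).$$
In both cases, the amount by which $\ct_K\leq U\leq\ct_H$ fails has integral at most $CE(v)$ against $\mathcal A\,dt$. Integrating over $v$ and applying the chain rule proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $x,y,z\in B_{r/30}(o)$ and $\gamma=\gamma_{yz}$. Let $\bar f$ and $\bar F$ solve $\bar f''+H\bar f=1$ and $\bar F''+K\bar F=1$, with the same end values as $f\circ\gamma$ and $F\circ\gamma$. Put
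$$\mathcal D(x,y,z)=\max_t(\bar f-f\circ\gamma)_++\max_t(F\circ\gamma-\bar F)_+.$$
This vanishes exactly when the distances from $x$ to the points of $\gamma$ satisfy the comparison inequalities for curvature $\geq H$ and $\leq K$. It is $C$-Lipschitz in $x$.

Mollify $f$ and $F$ in charts and sum with a partition of unity. As $f$ and $F$ are Lipschitz, the commutator terms tend to zero in $L^1$. We obtain smooth functions converging uniformly to $f$ and $F$ on $B_{r/15}(o)\Subset B_{r/4}(x)$. They satisfy the inequalities of Lemma \ref{hess} with functions $\mu_j\geq0$ in place of $\mu_x$, where $\limsup_j\int\mu_j\leq CE(x)$. For these smooth functions, the Green's function of an interval bounds the corresponding defect by $C\int_\gamma\mu_j$. Apply Theorem \ref{seg}, let $j\to\infty$, and use \eqref{Esmall}:
$$\int_{B_{r/30}(o)^3}\mathcal D(x,y,z)\,dx\,dy\,dz\leq C\,\bar k(H,K).$$

Now let $y,z\in B_{r/100}(o)\subset X$. By the volume bound in (2.3.1), there are $y_i\to y$ and $z_i\to z$ with $\int\mathcal D(x,y_i,z_i)\,dx\to0$. Then $\mathcal D(\cdot,y_i,z_i)\to0$ uniformly on $B_{r/40}(o_i)$. So a limit $\gamma$ of the geodesics $\gamma_{y_iz_i}$ satisfies both comparison inequalities for every $x\in B_{r/40}(o)$. If $x$ lies on any minimal geodesic from $y$ to $z$, then the upper comparison forces $x\in\gamma$. So $\gamma$ is the only minimal geodesic from $y$ to $z$, and both comparisons hold for all triangles with vertices in $B_{r/100}(o)$.
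\end{proof}

\section{Ricci flow and proof of the smoothing theorem}

The metric $g'$ will be a time slice of the Ricci flow of $g$. For pointwise bounds, Rong \cite{Ro} showed that the flow almost preserves $H$ and $K$ for a short time. Here we read them off from the limit lifts. To do so we use the method of Deruelle-Schulze-Simon \cite{DSS}, who put a Ricci flow coming out of a metric space into DeTurck gauge by evolving a chart under the heat equation.

\subsection{Flows coming out of a limit space}

A Ricci flow on $M$ pulls back to every lift. Call $(y,t)$ \emph{$\alpha$-regular} if $t|\Rm|(y,t)\leq\alpha/2$ and
\begin{equation}\label{reg}
|d_t-d_0|\leq\alpha\sqrt t\qquad\text{on }B_0(y,\sqrt t)\times B_0(y,\sqrt t).
\end{equation}
Under \eqref{reg}, a path from $y$ of $g(t)$-length less than $(1-\alpha)\sqrt t$ stays in $B_0(y,\sqrt t)$. By subdividing paths we get
\begin{equation}\label{chain}
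|d_t-d_0|\leq\alpha d_0+\sqrt t
\end{equation}
well inside any ball at all of whose points \eqref{reg} holds.

An \emph{$\alpha$-flow} on a metric space $(X,d_0)$ is a smooth Ricci flow $g(t)$, $0<t\leq T$, for some smooth structure on $X$, such that $|\Rm|\leq\alpha/t$ and \eqref{reg} holds whenever $B_0(y,10\sqrt t)\Subset X$. From now on $\alpha\leq\alpha_0$, where $\alpha_0=\alpha_0(n)$ is small.

\begin{Lem}\label{cpt}
Let $N_i$ be $n$-manifolds with length metrics $d_0$ and Ricci flows $g_i(t)$, $0<t\leq T$, with $|\Rm|\leq\alpha/t$. Suppose that relatively compact balls $B_0(y_i,A_i)$ converge to $(X,d_0)$, where $A_i$ is constant or tends to $\infty$. Suppose that for all $y\in B_0(y_i,A_i)$ and $t\leq T$, the ball $B_0(y,\sqrt t)$ is relatively compact, is $\alpha_0\sqrt t$-close to a Euclidean ball, and satisfies \eqref{reg}. Then a subsequence of the flows converges smoothly on compact subsets of $X\times(0,T]$ to an $\alpha$-flow on $X$, through embeddings that also realize the convergence of $d_0$.
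\end{Lem}

\begin{proof}
By \eqref{reg}, $B_t(y,\sqrt t/2)$ is $\Psi(\alpha_0|n)\sqrt t$-close to a Euclidean ball. By volume convergence and \cite{CGT}, the injectivity radius of $g_i(t)$ at $y$ is at least $c(n)\sqrt t$. The metrics at any two fixed positive times are uniformly equivalent. So Shi's estimates and Hamilton's compactness theorem give a smooth limit flow on a manifold $Z$, exhausted by the limits of the smaller concentric $d_0$-balls.

Since \eqref{reg} holds for arbitrarily small $t$, the metrics $d_0$ subconverge to a continuous pseudometric on $Z$ satisfying \eqref{reg}. By \eqref{chain}, the induced map $Z\to X$ is proper and onto. If $d_0(z,z')=0$, then
$$d_T(z,z')\leq(T/t)^{n\alpha}d_t(z,z')\leq(T/t)^{n\alpha}\alpha\sqrt t\to0\qquad(t\to0).$$
So the map is injective, and hence a homeomorphism.
\end{proof}

In coordinates, the Ricci-DeTurck flow with background $g_E$ is
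\begin{equation}\label{dt}
\partial_t\hat g=\hat g^{jk}\partial_j\partial_k\hat g+Q(\hat g,\partial\hat g),
\end{equation}
where $Q$ is quadratic in $\partial\hat g$. Fix a small constant $\eta_0=\eta_0(n)$. Let $D_a$ denote the Euclidean ball of radius $a$ about $0$.

\begin{Lem}\label{gauge}
Let $g(t)$, $0<t\leq T\leq\alpha a^2$, be an $\alpha$-flow on $X$, where $a=\infty$ is allowed. Let $u_0$ be a chart of $X$ with image $D_{30a}$, in which $d_0$ is given by a continuous tensor $g_X$ with $|g_X-g_E|\leq\alpha$. Then there is a solution $u$ of $\partial_tu=\Delta_{g(t)}u$ on $u_0^{-1}(D_{3a})\times(0,T]$ with the following properties.

{\rm (4.2.1)} $|u(\cdot,t)-u_0|\leq C_0(n)\sqrt t$.

{\rm (4.2.2)} $u(\cdot,t)$ maps $u_0^{-1}(D_{2a})$ diffeomorphically onto a set containing $\bar D_a$. On $\bar D_a$, the metric $\hat g(t)=u(\cdot,t)_*g(t)$ solves \eqref{dt}, with $|\hat g-g_E|\leq\eta_0$ and $|\partial^j\hat g|\leq C(n,j)t^{-j/2}$.

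{\rm (4.2.3)} If $a<\infty$, and for every $\alpha'>0$ the flow is an $\alpha'$-flow on the chart for a short time, then $\hat g(t)\to g_X$ uniformly on $\bar D_a$ as $t\to0$.
\end{Lem}

\begin{proof}
Take a smooth domain $\Omega$ between $u_0^{-1}(D_{3a})$ and $u_0^{-1}(D_{4a})$; if $a=\infty$, use an exhaustion. For $s>0$, solve the heat equation on $\Omega\times[s,T]$, taking as initial and boundary data a smooth map within $\sqrt s$ of $u_0$. Let $\psi$ be smooth and convex, with $\psi=2$ on $[0,1]$ and $\psi(\lambda)=\lambda$ for $\lambda\geq3$. By (2.6.1), for each $z\in\Omega$ the function
$$b=\sqrt t\,\psi\big(d_t(z,\cdot)/\sqrt t\big)+C\sqrt t$$
is a supersolution. By \eqref{chain}, $|u-u_0(z)|\leq Cb$ on the parabolic boundary, and hence everywhere. Evaluating at $z$ and letting $s\to0$ gives a solution with (4.2.1).

We claim that if $\alpha_0$ is small, then on each ball of radius $10C_0\sqrt t$ centered in $u_0^{-1}(D_{2a})$, the map $u(\cdot,t)$ is after rescaling as $C^1$-close to an isometry as we wish. Otherwise take counterexamples with $\alpha\to0$, and rescale so that $t=1$. The boundary goes to infinity. By Lemma \ref{cpt}, the flows converge to a static flat flow with $d_t=d_0$, and $u_0$, suitably translated, converges to an isometry onto $\mathbb R^n$. In the limit, $u-u_0$ solves the heat equation and is bounded by $C_0\sqrt t$, so it vanishes. Parabolic estimates make the convergence of $u$ smooth, which is a contradiction.

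Two points with the same image are within $3C_0\sqrt t$ of each other, so $u(\cdot,t)$ is injective. Its image contains $\bar D_a$ by (4.2.1) and a degree argument. Equation \eqref{dt} is DeTurck's trick. The derivative bounds follow from Shi's estimates and linear parabolic estimates for $u$. This proves (4.2.2).

For (4.2.3), perform the same blow-up at points $z_j\to z$ and times $t_j\to0$. The limit is again static and flat, with $u=u_0$. Now $u_0$ is linear and pushes the flat metric forward to the constant tensor $g_X(u_0(z))$. So $\hat g(u(z_j,t_j),t_j)\to g_X(u_0(z))$.
\end{proof}

The next proposition is a form of Perelman's pseudolocality theorem \cite{Pe}. For local universal covers, results of this kind are due to Huang-Kong-Rong-Xu \cite{HKRX} and Huang-Wang \cite{HW}. Our lifts need not be covers, so we give a proof.

\begin{Prop}\label{pseudo}
For each $\alpha\leq\alpha_0$ there is $\delta=\delta(n,\alpha)>0$, which may be taken arbitrarily small, with the following property. Let $M$ be closed, with $\Ric\geq-(n-1)$ and a $(\delta,r)$-lift at every point. Then its Ricci flow exists on $[0,\delta r^2]$, and in every $(\delta,r)$-lift all points of $B_0(o,r/20)\times(0,\delta r^2]$ are $\alpha$-regular.
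\end{Prop}

\begin{proof}
Let $T\leq\delta r^2$ be maximal such that the flow exists on $[0,T]$ with $t|\Rm|\leq\alpha$. It suffices to prove regularity for $t\leq T$, since then $T|\Rm|\leq\alpha/2$ at time $T$, and so $T=\delta r^2$.

Suppose that this fails for a sequence $\delta\to0$, and put $A=\delta^{-1/4}$. Start from a point $(y,t)$ that is not regular. Whenever there is a non-regular $(y',t')$ with $t'\leq t/4$ and $d_0(y,y')\leq A\sqrt t$, move to it. The total displacement is at most $2\delta^{1/4}r$. The process stops, because on a compact set all points with small $t$ are regular. Rescale so that the final point is $(y,1)$. Then all points of $B_0(y,A)\times(0,\frac14]$ are regular.

By (2.3.1) and Lemma \ref{cpt}, we obtain in the limit a complete $\alpha$-flow on Euclidean space for $t\leq\frac14$. The curvature bound extends the smooth convergence to $t\leq1$. The lower bound on the scalar curvature is preserved by the flow on $M$, and it tends to $0$ after rescaling. So (2.6.2) and Bishop's inequality at time $0$ give, in the limit,
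\begin{equation}\label{two}
d_t\geq d_0-C\sqrt t,\qquad\vol_{g(t)}(B_0(z,b))\leq\omega_nb^n\quad\text{for all }z,b.
\end{equation}

Apply Lemma \ref{gauge} with $a=\infty$. For a unit vector $\xi$, (4.2.1) and \eqref{two} show that $\xi\cdot u(\cdot,s)$ is within $C\sqrt s$ of a function that is $1$-Lipschitz for $g(s)$. Along a complete Ricci flow of bounded curvature, the heat equation increases neither Lipschitz constants nor sup norms. Letting $s\to0$, we see that $u(\cdot,t)$ is $1$-Lipschitz, that is, $\hat g\geq g_E$. On the other hand, by (4.2.1) and \eqref{two},
$$\int_{D_b}\sqrt{\det\hat g}\,dx\leq\omega_n(b+C_0\sqrt t)^n.$$
Therefore $h=\hat g-g_E$ tends to $0$ in $L^1_{loc}$ as $t\to0$.

Let $\chi=e^{-\sqrt{1+|x|^2}}$. Since $|h|\leq\eta_0$, integration by parts in \eqref{dt} gives
$$\frac d{dt}\int\chi^2|h|^2\leq-\int\chi^2|\partial h|^2+C\int\chi^2|h||\partial h|\leq C\int\chi^2|h|^2.$$
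So $h=0$. Hence the limit flow is flat and static up to time $\frac14$, and then up to time $1$ by the maximum principle. Each $u(\cdot,t)$ is an isometry, so $u_0$ is one too, and $d_1=d_0$. Thus $(y,1)$ is regular far along the sequence, a contradiction.
\end{proof}

\subsection{The curvature bounds}

\begin{Lem}\label{sharp}
Let $\hat g$ be as in {\rm (4.2.2)}, with $a<\infty$ and $\hat g(t)\to g_X$ uniformly. Suppose that $g_X\in C^{1,3/4}\cap W^{2,5n}$ and $H\leq\sec_{g_X}\leq K$ almost everywhere. Then
$$H-Ct^{1/4}\leq\sec_{\hat g(t)}\leq K+Ct^{1/4}\qquad\text{on }D_{a/10},$$
where $C$ depends only on $n,H,K,a$ and the $C^{1,3/4}$ norm of $g_X$.
\end{Lem}

\begin{proof}
Let $x_0\in D_{4a/5}$. Since $\eta_0$ is small, $|\hat g-g_X(x_0)|^2$ is a subsolution of $\partial_t-\hat g^{jk}\partial_j\partial_k$. Comparison with the supersolution $C(|x-x_0|^2+4nt)$ gives
\begin{equation}\label{lip}
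|\hat g(x,t)-g_X(x_0)|\leq C(|x-x_0|+\sqrt t).
\end{equation}
Regard \eqref{dt} as a linear system for $\hat g-g_X(x_0)$. Its coefficients are controlled at scale $\sqrt t$ by (4.2.2). Interior estimates then give, on $D_{3a/4}$,
\begin{equation}\label{der}
|\partial^j\hat g|\leq C_jt^{(1-j)/2}\qquad(j\geq1).
\end{equation}

Let $P_t$ be the heat semigroup of the constant coefficient operator $L=g_X^{jk}(x_0)\partial_j\partial_k$. For a cut-off function $\chi$ supported in $D_{3a/4}$,
\begin{equation}\label{duh}
\chi\hat g(t)=P_t(\chi g_X)+\int_0^tP_{t-s}W(s)\,ds,\qquad W=(\partial_s-L)(\chi\hat g).
\end{equation}
Here $W$ is the sum of $\chi(\hat g^{jk}-g_X^{jk}(x_0))\partial_j\partial_k\hat g$ and a smooth function of $x,\hat g,\partial\hat g$. By \eqref{lip} and \eqref{der}, $|W|\leq C(1+|x-x_0|s^{-1/2})$.

Take $\chi=1$ on $D_{a/2}$ and $x_0\in D_{a/2}$. The gradient at $x_0$ of the integral in \eqref{duh} is $O(\sqrt t)$. As $\partial g_X\in C^{3/4}$, we get
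\begin{equation}\label{c1}
|\partial\hat g(t)-\partial g_X|\leq Ct^{3/8}\qquad\text{on }D_{a/2}.
\end{equation}
So $\partial\hat g(t)$ has oscillation $O(t^{3/8})$ on balls of radius $\sqrt t$. Interpolating with \eqref{der} for $j=7$ gives
$$t^{1/2}|\partial^2\hat g|+t|\partial^3\hat g|\leq Ct^{1/4}\qquad\text{on }D_{a/3}.$$

Now take $0\leq\chi\leq1$ supported in $D_{a/3}$, with $\chi=1$ on $D_{a/4}$, and let $x_0\in D_{a/10}$. Then $|\partial W|\leq C(1+|x-x_0|s^{-1/2})s^{-1/4}$. So the second derivatives at $x_0$ of the integral in \eqref{duh} are bounded by
$$C\int_0^t\big((t-s)^{-1/2}+s^{-1/2}\big)s^{-1/4}\,ds\leq Ct^{1/4}.$$
The components $R_{ijkl}$ of the curvature tensor consist of a constant coefficient linear expression in the second derivatives of the metric, plus a smooth function of the metric and its first derivatives. Together with \eqref{lip} and \eqref{c1}, this gives
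$$R_{ijkl}(\hat g(t))(x_0)=P_t\big(\chi\,R_{ijkl}(g_X)\big)(x_0)+O(t^{1/4}).$$
Evaluate both sides on a fixed pair of vectors. The kernel of $P_t$ is positive, $P_t\chi(x_0)=1-O(t)$, and $g_X$ is Lipschitz, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha=\min\{\alpha_0,\eta\}$. Let $\delta\leq\delta(n)$ be given by Proposition \ref{pseudo}, so small that $\delta\leq10^{-2}$ and $\Psi(\delta|n)\leq\alpha_0$ in (2.3.1). Fix $R$ and $r$ as in Section \ref{sslim}. Suppose that the theorem fails for a sequence $(M_i,g_i)$ with $\bar k(H,K)\to0$. By Propositions \ref{lift} and \ref{pseudo}, for large $i$ the Ricci flow $g_i(t)$ exists on $[0,\delta r^2]$.

We claim that there are $C$ and $t_0>0$, depending only on $n,H,K,\eta$, such that for every $t\leq t_0$ and all $p_i\in M_i$,
\begin{equation}\label{claim}
\limsup_{i\to\infty}\rho_{H,K}^{g_i(t)}(p_i)\leq Ct^{1/4}.
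\end{equation}
Let $(N_i,o_i)$ be the lifts at $p_i$, and pass to a subsequence realizing the upper limit. By (2.3.2) and Lemma \ref{cpt}, we may assume that $B_0(o_i,r/20)$ converges to $(X,o)$, and that the lifted flows converge to an $\alpha$-flow on $X$. By Theorem \ref{limit} and Corollary \ref{chart}, there is a chart centered at $o$ as in that corollary. Restrict it to a ball $D_{30a}$, of controlled size and with compact closure in the chart, on which $|g_X-g_E|\leq\alpha$.

We check the hypothesis of (4.2.3). Given $\alpha'\leq\alpha_0$, let $\delta'=\delta(n,\alpha')$. Choose $r'\leq\delta'$ so small that Proposition \ref{lift} gives $(\delta',r')$-lifts at all points of $M_i$ for large $i$. Since $g_X$ is continuous, we may also require that $\mathcal H^n(B_{r'}(y))>(1-\delta')\omega_nr'^n$ for all $y\in D_{30a}$. If $y_i\to y$, then by (2.3.2) the ball $B_0(y_i,r')\subset N_i$ is itself a $(\delta',r')$-lift for large $i$. By Proposition \ref{pseudo}, $(y_i,t)$ is $\alpha'$-regular for $t\leq\delta'r'^2$. So the limit is an $\alpha'$-flow on the chart for this time.

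Lemmas \ref{gauge} and \ref{sharp} now apply. For $t\leq t_0$, the point $u(o,t)$ lies in $D_{a/10}$ by (4.2.1). Since the flows converge smoothly, \eqref{claim} follows.

Fix $t\leq t_0$ with $Ct^{1/4}<\eta$, $\sqrt t\leq\eta$ and $e^{n(n-1)t}\leq1+\eta$. Let $p_i$ be a maximum point of $\rho_{H,K}^{g_i(t)}$. By \eqref{claim}, the metric $g'=g_i(t)$ satisfies (1.1.1) for large $i$. Estimate \eqref{reg} holds at the center of the lift at every point of $M_i$. Lifting short paths and subdividing as in \eqref{chain}, we get $|d_t-d_0|\leq\alpha d_0+\sqrt t$ on $M_i$. The scalar curvature stays at least $-n(n-1)$, so $dv_{g'}\leq e^{n(n-1)t}dv_{g_i}$. Thus (1.1.2) holds as well, which contradicts the choice of $M_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asph}]
By \eqref{upper} and relative volume comparison,
$$\bar k(-(n-2),0)\leq C(n,D)\fint_M(\sec_{\max})_+.$$
Given $\eta\leq1$, Theorem \ref{main} therefore provides, for small $\epsilon$, a metric with $-(n-1)\leq\sec\leq\eta$ and diameter at most $2D+1$. By \cite{FY}, for $\eta\leq\eta(n,D)$ the universal cover of a manifold with such a metric is diffeomorphic to $\mathbb R^n$.
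\end{proof}

\begin{proof}[Proof of Corollary \ref{apps}]
Apply Theorem \ref{main}, together with \eqref{upper} in the first three cases. For (1.4.1), take $\eta=|K|/2$.

For (1.4.2), take $\eta=\frac14$. The metric $g'$ has bounded curvature, and its balls of radius $\frac12$ have small volume by (1.1.2). So its injectivity radius is everywhere small, and \cite{CG} gives an F-structure of positive rank.

For (1.4.3), $g'$ has bounded curvature and diameter. Simply connected manifolds with finite $\pi_2$ that carry such metrics have finitely many diffeomorphism types by \cite{PTu}.

For (1.4.4), $1-\eta\leq\sec_{g'}\leq4+\eta$. For $\eta\leq\eta(n)$, Petersen-Tao \cite{PT}, building on Brendle-Schoen \cite{BS}, showed that a simply connected manifold with such a metric is diffeomorphic to a compact rank one symmetric space.
\end{proof}

\end{document}
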